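\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{defi}[tm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oX}{\overline{X}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\pD}{{}^{\mathfrak p}\!D}
\newcommand{\ptau}{{}^{\mathfrak p}\tau}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\eop}{\hspace*{\fill}$\square$\medskip}

\title{The perverse filtration and the shifted flag filtration:\\ a direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem $P=\Dec(F)$ of de Cataldo and Migliorini by intersecting the two filtrations.
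\end{abstract}

\tableofcontents

\section{Introduction}

This paper contains a short proof of the theorem of de Cataldo and Migliorini \cite{dCM} that describes the perverse filtration by means of general linear sections. We prove it with integer coefficients and in the filtered derived category. We treat cohomology with and without compact supports, affine and quasi projective bases, and the perverse Leray spectral sequence. The statements are in \S\ref{results}, numbered as in \cite{dCM}.

The idea is already visible for the cohomology of a constructible complex $K$ on an affine variety $Y$ of dimension $n$. The complex $L=R\Gamma(Y,K)$ has a filtration $P$ coming from the perverse truncations of $K$. It has a second filtration $F$ coming from a flag $Y=Y_0\supseteq Y_{-1}\supseteq\dots\supseteq Y_{-n}$ of general linear sections. The theorem asserts that
\begin{equation}\label{main}
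(L,P)\simeq (L,\Dec(F))
\end{equation}
in the filtered derived category, where $\Dec(F)$ is Deligne's shifted filtration. In particular, $P^pH^l(Y,K)$ is the kernel of the restriction to $Y_{p+l-1}$.

On $L$ itself, neither of $P$ and $\Dec(F)$ need contain the other. We show that the isomorphism (\ref{main}) is given by the two inclusions
\begin{equation}\label{incl}
P^pL\ \supseteq\ P^pL\cap \Dec(F)^pL\ \subseteq\ \Dec(F)^pL .
\end{equation}
Indeed, by the definition of $\Dec$, the functor $\Gr^a_F$ turns (\ref{incl}) into
\begin{equation}\label{grincl}
\Gr_F^aP^pL\ \longleftarrow\ \tau_{\le a-p}\,\Gr_F^aP^pL\ \longrightarrow\ \tau_{\le a-p}\,\Gr_F^aL .
\end{equation}
Both arrows are quasi isomorphisms as soon as the functor $K\mapsto \Gr^a_FR\Gamma(Y,K)[a]$ is $t$-exact. This $t$-exactness is Proposition \ref{exact}, which covers one flag or two, and ordinary or compact supports, in one argument. Besides the formalism of constructible sheaves, it uses two classical theorems: Artin's vanishing on an affine variety and Thom's first isotopy lemma. No form of the Lefschetz hyperplane theorem is assumed.

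We know of three earlier proofs. The original one \cite{dCM} starts from Beilinson's Lefschetz theorem for one and for two hyperplanes, and builds left, right and two-sided acyclic resolutions of perverse sheaves by induction along the flags. It then obtains (\ref{main}) by lifting the identity of $L$ to a bifiltered derived category, with the help of Beilinson's $t$-structure on filtered complexes and a bifiltered version of \cite[3.1.4]{BBD}. The proof of de Cataldo \cite{dC2} derives the equality of the filtrations in cohomology from the Lefschetz theorem, by means of spectral objects. Rai and Shuddhodan \cite{RS} work with \'etale sheaves and Radon transforms. They prove the equality in cohomology without spectral sequences. They also prove the filtered statement for affine $Y$, even over a base, using Beilinson's $t$-structure on a stable $\infty$-category.

In the present proof the inclusions (\ref{incl}) take the place of the lifting argument, of the $t$-structure on filtered complexes and of higher categories. There are no resolutions by perverse sheaves and no induction along the flags, and the relative form of Artin's theorem is not needed. We work over $\CC$ and do not discuss the \'etale variants mentioned in \cite[\S2]{dCM}.

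Several ideas are borrowed. The use of Artin's theorem on both sides of a transverse base change is due to Beilinson \cite[Lemma 3.3 and Complement to \S3]{Be}. Its formulation as the $t$-exactness of the graded pieces of one (universal) flag is in \cite[\S4.2]{RS}. The formula for $\Gr_F\Dec(F)$ behind (\ref{grincl}) is the chain-level form of the relation between $\Dec$ and Beilinson truncation found by Bhatt, Morrow and Scholze \cite[\S5]{BMS} and by Antieau \cite{An}. For the standard $t$-structure, truncation filtrations are compared with shifted filtrations by Paranjape \cite{Pa}, following Deligne, and by Arapura \cite{Ar}. What is new here, to our knowledge, is the comparison through (\ref{incl}) and the uniform proof of Proposition \ref{exact}.

\section{Notation}\label{notation}

Varieties are separated and of finite type over $\CC$, and carry the classical topology. Sheaves are sheaves of abelian groups. The proofs are the same if $\ZZ$ is replaced by a commutative noetherian ring of finite global dimension. References for this section are \cite{BBD,GM,KS}.

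Stratifications are algebraic Whitney stratifications with connected strata. We write $D_V$ for the bounded constructible derived category of a variety $V$, and $D_V^\Sigma$ for the full subcategory of complexes constructible with respect to a stratification $\Sigma$. We keep the letter $\Sigma$ for the stratification induced on a locally closed union of strata. The symbols $f_*,f_!$ denote derived functors, and $f^0_*,f^0_!$ the underived ones. Verdier duality, perverse truncation, and the four functors attached to an embedding of locally closed unions of strata all preserve $\Sigma$-constructibility.

We use the middle perversity. If $M\in D_V^\Sigma$ and $s:S\to V$ runs through the strata, then
\begin{equation}\label{perv}
\begin{aligned}
M\in \pD^{\le0}&\iff \mathcal H^r(s^*M)=0\ \text{ for } r>-\dim S,\\
M\in \pD^{\ge0}&\iff \mathcal H^r(s^!M)=0\ \text{ for } r<-\dim S.
\end{aligned}
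\end{equation}
The category $D(Ab)$ has its standard $t$-structure, with truncations $\tau_{\le m}$. A triangulated functor is right (resp.\ left) $t$-exact if it preserves $D^{\le0}$ (resp.\ $D^{\ge0}$). For any locally closed embedding $h$, the functor $h_!$ is right $t$-exact and $h_*$ is left $t$-exact \cite[1.4.16]{BBD}.

For a locally closed embedding $h:Z\to V$ we have the functors $M_Z=h_!h^*M$ and $R\Gamma_ZM=h_*h^!M$. Set $\PP=\PP^N$. When $V$ maps to $\PP$ and $Z\subseteq\PP$, the symbols $V\cap Z$, $M_Z$ and $\Gamma_ZM$ refer to the preimage of $Z$. For a map $f$ over $\PP$, the functor $f_*$ always commutes with $R\Gamma_Z$, and $f_!$ always commutes with $(-)_Z$.

The functor $\Gamma_Z$ preserves injective sheaves. Injective sheaves are $c$-soft, the functors $(-)_Z$ and $f^0_!$ preserve $c$-softness, and $c$-soft sheaves are acyclic for $\Gamma$, $\Gamma_c$, $f_*^0$ and $f_!^0$. Sheaves on a variety have finite injective dimension, so we take all injective models bounded.

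Filtrations are finite and decreasing. Subcomplexes and quotients carry the induced filtrations. The filtered derived category of abelian groups is $DF(Ab)$.

\section{The perverse and flag filtrations}

In this section we recall from \cite[\S3]{dCM} the objects that appear in the statements. Let $Y\subseteq\PP$ be a locally closed subvariety of dimension $n$, let $J:Y\to\oY$ be the embedding into its closure, and let $K\in D_Y$.

\subsection{The filtration $P$}\label{kp}

We represent $K$ by a filtered complex $(K,P)$ whose graded pieces have injective terms and such that $P^pK\to K$ represents $\ptau_{\le-p}K\to K$. This model is functorial in $K$ up to filtered homotopy \cite[3.1.2.7, 3.1.4]{BBD}. The inclusions $P^pK\subseteq K$ split in each degree.

Taking sections gives the filtration $P$ on $R\Gamma(Y,K)=\Gamma(Y,K)$ and on $R\Gamma_c(Y,K)=\Gamma_c(Y,K)$. Its spectral sequences are the {\em perverse spectral sequences}. Given $f:X\to Y$ and $C\in D_X$, those of $R\Gamma(Y,f_*C)$ and $R\Gamma_c(Y,f_!C)$ are the {\em perverse Leray spectral sequences} of $H(X,C)$ and $H_c(X,C)$.

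\subsection{Flags and cells}

A {\em linear $n$-flag} $\mathfrak F$ consists of the subspaces $\Lambda_{-c}=\{x_1=\dots=x_c=0\}$ of $\PP$, for $1\le c\le n$, where $x_1,\dots,x_n$ are independent linear forms. We put $\Lambda_i=\PP$ for $i\ge0$ and $\Lambda_i=\emptyset$ for $i<-n$. A second flag $\mathfrak F'$ has forms $x'_1,\dots,x'_n$ and members $\Lambda'_{-j}$. The {\em cells} of the two flags are
\[
A_i=\Lambda_i\setminus\Lambda_{i-1}\quad(-n\le i\le0),\qquad
B_j=\Lambda'_{-j}\setminus\Lambda'_{-j-1}\quad(0\le j\le n).
\]
They have codimensions $-i$ and $j$. We write $Y_i=Y\cap\Lambda_i$ and $Z_{-j}=Y\cap\Lambda'_{-j}$. A statement holds for a {\em general} flag, or pair of flags, if it holds on a dense Zariski open set of flags, or of pairs.

In order to treat all cases together, we also allow either flag to be {\em trivial}. The trivial flag is the $0$-flag: it has no forms, and its only cell is $\PP$, with index $0$.

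\subsection{The filtrations $F$, $G$ and $\delta$}\label{fgd}

For a sheaf $M$ on a variety over $\PP$, set
\[
F^iM=M_{\PP\setminus\Lambda_{i-1}},\qquad
G^jM=\Gamma_{\Lambda'_{-j}}M,\qquad
\delta^aM=\sum_{i+j=a}F^iM\cap G^jM .
\]
Every map of sheaves respects these filtrations. If $\mathfrak F'$ is trivial, then $\delta=F$. If $\mathfrak F$ is trivial, then $\delta=G$.

We have $F^iM\cap G^jM=(G^jM)_{\PP\setminus\Lambda_{i-1}}$. Looking at stalks, we find that
\begin{equation}\label{stalk}
\delta^aM=G^{a-i}M\ \text{ over } A_i,\qquad
\Gr^a_\delta M=\bigoplus_{i+j=a}(\Gr^j_GM)_{A_i}.
\end{equation}
Now let $M$ be a bounded complex of injectives. Then $\Gr_G^jM=\Gamma_{B_j}M$, so the terms of $\Gr^a_\delta M$ and of $\delta^aM$ are $c$-soft. Taking sections of $\delta^aM$ defines the filtration $\delta$ on $R\Gamma(Y,M)$, and
\begin{equation}\label{gr}
\Gr^a_\delta R\Gamma(Y,M)[a]=\bigoplus_{i+j=a}R\Gamma(Y,T_{ij}M),\qquad
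T_{ij}M:=(R\Gamma_{B_j}M)_{A_i}[i+j].
\end{equation}
The same holds for $R\Gamma_c$. Up to filtered homotopy equivalence, these filtered complexes do not depend on the injective model. Their spectral sequences are the {\em flag spectral sequences}. Given $f:X\to Y$, the same construction on $X$ yields the spectral sequences of the {\em preimage flags}.

\subsection{The shifted filtration}

The shifted filtration of a filtered complex $(L,F)$ is
\[
\Dec(F)^pL^l=\{x\in F^{p+l}L^l\mid dx\in F^{p+l+1}L^{l+1}\}.
\]
Its spectral sequence is the {\em shifted spectral sequence} of $F$. By \cite[1.3.3, 1.3.4]{De}, for $r\geq 1$,
\begin{equation}\label{dec}
E_r^{p,q}(L,\Dec(F))=E_{r+1}^{2p+q,-p}(L,F),\qquad
\Dec(F)^pH^l(L)=F^{p+l}H^l(L).
\end{equation}

\begin{defi}\label{sim}{\rm
Let $L$ be a bounded complex with filtrations $P$ and $F$, and set $I^pL=P^pL\cap\Dec(F)^pL$. We write $P\sim\Dec(F)$ if the inclusions
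\[
F^aL\cap P^pL\ \supseteq\ F^aL\cap I^pL\ \subseteq\ F^aL\cap\Dec(F)^pL
\]
are quasi isomorphisms for all $a$ and $p$.
}\end{defi}

Suppose that $P\sim\Dec(F)$. Taking $a\ll0$, we see that the identity maps
\begin{equation}\label{roof}
(L,P)\longleftarrow(L,I)\longrightarrow(L,\Dec(F))
\end{equation}
are filtered quasi isomorphisms. They define an isomorphism in $DF(Ab)$ which is the identity on $L$. It identifies the spectral sequences of $P$ and $\Dec(F)$ from $E_1$ on, together with their abutments. Letting $a$ vary, we see that it is also a bifiltered isomorphism $(L,P,F)\simeq(L,\Dec(F),F)$.

\section{Results}\label{results}

The four theorems below are those of \cite[\S4]{dCM}, with the added information that the isomorphisms are given by (\ref{roof}). They are natural in $K$; see Remark \ref{nat}.

\subsection{The results over an affine base}

Here $Y$ is affine, and the embedding $Y\subseteq\PP$ is arbitrary.

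\begin{tm}\label{t1}{\rm({\bf Cohomology})}
For a general $n$-flag $\mathfrak F$ we have $P\sim\Dec(F)$ on $R\Gamma(Y,K)$. Hence
\[
(R\Gamma(Y,K),P)\simeq(R\Gamma(Y,K),\Dec(F))\quad\text{in } DF(Ab),
\]
the perverse spectral sequence is the shifted flag spectral sequence, and
\[
P^pH^l(Y,K)=F^{p+l}H^l(Y,K)=\mathrm{Ker}\,\{H^l(Y,K)\to H^l(Y_{p+l-1},K|_{Y_{p+l-1}})\}.
\]
\end{tm}

\begin{tm}\label{t2}{\rm({\bf Compact supports})}
For a general $n$-flag $\mathfrak F'$ we have $P\sim\Dec(G)$ on $R\Gamma_c(Y,K)$. Hence
\[
(R\Gamma_c(Y,K),P,G)\simeq(R\Gamma_c(Y,K),\Dec(G),G),
\]
the perverse spectral sequence is the shifted flag spectral sequence, and
\[
P^pH_c^l(Y,K)=G^{p+l}H_c^l(Y,K)=\mathrm{Im}\,\{H_c^l(Y,R\Gamma_{Z_{-p-l}}K)\to H_c^l(Y,K)\}.
\]
\end{tm}

\begin{tm}\label{t3}{\rm({\bf Perverse Leray})}
Let $f:X\to Y$ be any map of varieties and let $C\in D_X$. The perverse Leray spectral sequence of $H(X,C)$ (resp.\ $H_c(X,C)$) is the shifted spectral sequence of the filtration $F$ (resp.\ $G$) given by the preimage of a general $n$-flag.
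\end{tm}

\subsection{The results over a quasi projective base}

Here $Y$ is quasi projective and the embedding $Y\to\PP$ is an affine morphism. This includes every embedding of an affine variety.

\begin{tm}\label{t4}{\rm({\bf Two flags})}
For a general pair of $n$-flags we have $P\sim\Dec(\delta)$ on $R\Gamma(Y,K)$ and on $R\Gamma_c(Y,K)$. Hence, if $L$ is either complex, $(L,P)\simeq(L,\Dec(\delta))$ in $DF(Ab)$, and the perverse spectral sequence is the shifted $\delta$ flag spectral sequence.

Given $f:X\to Y$ and $C\in D_X$, the perverse Leray spectral sequences of $H(X,C)$ and $H_c(X,C)$ are the shifted $\delta$ flag spectral sequences of the preimages of a general pair of $n$-flags.
\end{tm}

\section{Preparatory material}

\subsection{Two classical theorems}

\begin{tm}\label{artin}{\rm({\bf Artin vanishing})}
If $V$ is an affine variety, then $R\Gamma(V,-)$ is right $t$-exact and $R\Gamma_c(V,-)$ is left $t$-exact on $D_V$.
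\end{tm}

This is \cite[Theorem 10.3.8]{KS}, applied after a closed embedding of $V$ in an affine space.

\begin{tm}\label{thom}{\rm({\bf Local triviality})}
Let $z$ be a point of a stratified variety. Let $t$ be a germ at $z$ of a holomorphic map to $\CC^c$, with $t(z)=0$, whose restriction to the stratum of $z$ is a submersion. Then there are an open neighborhood $O$ of $z$, a ball $\Delta\subseteq\CC^c$ centered at $0$, and a homeomorphism
\[
O\cong O_0\times\Delta,\qquad O_0:=O\cap t^{-1}(0),
\]
which is the identity on $O_0$, turns $t$ into the second projection, and takes $S\cap O$ to $(S\cap O_0)\times\Delta$ for every stratum $S$.
\end{tm}

This is Thom's first isotopy lemma \cite[Part I, \S1.5]{GM}, applied to $t$ on a small closed ball around $z$.

\subsection{Transverse flags}\label{trans}

Let $\oX$ be a compact variety with a map $g:\oX\to\PP$ and a stratification $\Sigma$. The main example is $\oX=\oY$. By trivializing $\mathcal O(1)$ locally, we view linear forms as functions on $\oX$.

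\begin{defi}{\rm
The pair $(\mathfrak F,\mathfrak F')$ is {\em transverse} to $\Sigma$ if, for every stratum $S$ and all $c,c'\ge0$, the restrictions to $S$ of $x_1,\dots,x_c,x'_1,\dots,x'_{c'}$ have independent differentials at each of their common zeros. A single flag is transverse if it forms a transverse pair with the trivial flag.
}\end{defi}

General flags and general pairs are transverse. To see this, fix $S$, $c$ and $c'$. The pairs consisting of a point of $S$ and a $(c+c')$-tuple of linear forms vanishing there form a vector bundle over $S$. The condition says that our tuple is a regular value of the projection from this bundle to the space of tuples. By generic smoothness, it holds on a dense Zariski open set.

Given a transverse pair, let $\Sigma'$ consist of the components of the sets $S\cap B_j$. This is a stratification, being a transverse intersection of stratifications \cite[Part I, \S1.2]{GM}. By the definition, $\mathfrak F'$ is transverse to $\Sigma$, and $\mathfrak F$ is transverse to $\Sigma'$.

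The next lemma is standard; compare \cite[Lemma 6.0.5]{Sc} and the appendix to \cite{dC1}. We give the proof.

\begin{lm}\label{bc}
Consider a flag transverse to $\Sigma$. Let $A$ be one of its cells, and let $U$ be the complement in $\PP$ of one of its members. Let $V\subseteq\oX$ be a locally closed union of strata.

\smallskip\noindent
{\rm(a)} Let $c$ be the codimension of $A$ and let $\alpha:V\cap A\to V$ be the embedding. Then $\alpha^*[-c]$ and $\alpha^![c]$ are $t$-exact on $D_V^\Sigma$, and their values on any $M\in D_V^\Sigma$ are locally isomorphic.

\smallskip\noindent
{\rm(b)} Let $W\subseteq\PP$ be a locally closed subvariety containing $g(V)$, let $f:V\to W$ be the induced map, and let $M\in D_V^\Sigma$. The natural maps
\[
(f_*M)_U\longrightarrow f_*(M_U),\qquad f_!R\Gamma_UM\longrightarrow R\Gamma_Uf_!M
\]
are isomorphisms. Moreover, $(f_*M)_A\simeq f_*(M_A)$ and $f_!R\Gamma_AM\simeq R\Gamma_Af_!M$.
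\end{lm}

\pf Let $\Lambda$ be a member of the flag, of codimension $c$. On any variety over $\PP$, denote by $\iota$ the embedding of the preimage of $\Lambda$. Apply Theorem \ref{thom} to the $c$ equations of $\Lambda$ at a point $z\in\oX\cap\Lambda$. We get $V\cap O=V_0\times\Delta$, with a projection $\pi$ onto $V_0=V\cap O_0$. The cohomology sheaves of $M\in D_V^\Sigma$ are locally constant on the fibers of $\pi$. By \cite[Proposition 2.7.8]{KS},
\begin{equation}\label{prod}
M|_{V_0\times\Delta}\simeq\pi^*M_0,\qquad
H(V_0\times\Delta,M)\stackrel{\sim}{\longrightarrow}H(V_0,M_0),\qquad
\text{where } M_0=M|_{V_0}.
\end{equation}

(a) Take for $\Lambda$ the member in which $A$ is open. Since $\pi^!=\pi^*[2c]$ and $\pi\iota=\mathrm{id}$, both $\iota^*M[-c]$ and $\iota^!M[c]$ restrict to $M_0[-c]$ on $V_0$. In $V\cap O$, the embedding $s$ of a stratum $S$ has the form $s_0\times\mathrm{id}_\Delta$. Therefore $s^*M=\pi^*s_0^*M_0$ and $s^!M=\pi^*s_0^!M_0$. As $\dim(S\cap O_0)=\dim S-c$, each of the two conditions (\ref{perv}) passes from $M$ to $M_0[-c]$.

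(b) Take $\Lambda=\PP\setminus U$; if it is empty, the two maps are identities. Both maps are isomorphisms over $U$. The source of the first is killed by $\iota^*$, and the target of the second is killed by $\iota^!$. So it suffices to prove that
\[
\iota^*f_*(M_U)=0,\qquad \iota^!f_!R\Gamma_UM=0 .
\]
The second equality is the Verdier dual of the first one for the dual of $M$. To prove the first, let $u:V\to\oX$ be the embedding. By (\ref{prod}) we have $H(V\cap O,M_U)=0$, and this remains true when $O_0$ and $\Delta$ are shrunk. Thus $u_*(M_U)$ has zero stalk at every $z\in\oX\cap\Lambda$. Since $g$ is proper, $g_*u_*(M_U)$ vanishes along $\Lambda$. Its restriction to $W$ is $f_*(M_U)$.

Finally, $A=U_1\setminus U_2$, where $U_2\subseteq U_1$ are the complements of two consecutive members. The last assertion follows from the triangles $M_{U_2}\to M_{U_1}\to M_A$ and $R\Gamma_AM\to R\Gamma_{U_1}M\to R\Gamma_{U_2}M$.
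\eop

\subsection{The key lemma on the intersection of two filtrations}

\begin{lm}\label{key}
Let $L$ be a bounded complex with filtrations $P$ and $F$. Assume that, for all $a$ and $p$,
\begin{equation}\label{hyp}
H^r(\Gr^a_FP^pL)=0\ \text{ for } r>a-p,\qquad
H^r(\Gr^a_F(L/P^pL))=0\ \text{ for } r\le a-p .
\end{equation}
Then $P\sim\Dec(F)$.
\end{lm}

\pf For every filtered complex $(E,F)$, we have an equality of subcomplexes of $\Gr^a_FE$:
\begin{equation}\label{grdec}
\Gr^a_F\,\Dec(F)^pE=\tau_{\le a-p}\,\Gr^a_FE .
\end{equation}
Indeed, if $l<a-p$, then $\Dec(F)^pE^l$ contains $F^aE^l$. If $l>a-p$, it is contained in $F^{a+1}E^l$. If $l=a-p$, it consists of the elements of $F^aE^l$ whose class in $\Gr^a_FE$ is a cocycle.

Since $P^pL$ is a subcomplex, $P^pL\cap\Dec(F)^pL=\Dec(F)^p(P^pL)$. Apply (\ref{grdec}) to $E=P^pL$ and to $E=L$. It shows that $\Gr_F^a$ turns the inclusions (\ref{incl}) into
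\[
\Gr_F^aP^pL\ \longleftarrow\ \tau_{\le a-p}\,\Gr_F^aP^pL\ \longrightarrow\ \tau_{\le a-p}\,\Gr_F^aL .
\]
The left arrow is a quasi isomorphism by the first half of (\ref{hyp}). The right arrow is one by the second half and the exact sequence
\[
0\to\Gr^a_FP^pL\to\Gr^a_FL\to\Gr^a_F(L/P^pL)\to0 .
\]
As $F$ is finite, the inclusions (\ref{incl}) are quasi isomorphisms on every $F^a$.
\eop

\section{Proof of the results}

\subsection{The graded pieces are $t$-exact}\label{sexact}

Fix a stratification $\Sigma$ of $\oY$ for which $Y$ is a union of strata. Fix a pair of flags transverse to $\Sigma$, one of which may be trivial. Let $A=A_i$ and $B=B_j$ be cells, and write $TM=(R\Gamma_BM)_A[i+j]$ as in (\ref{gr}).

\begin{pr}\label{exact}
If $Y\cap B$ and $\oY\cap A$ are affine, then $R\Gamma(Y,T(-))$ is $t$-exact on $D_Y^\Sigma$. If $Y\cap A$ and $\oY\cap B$ are affine, then $R\Gamma_c(Y,T(-))$ is $t$-exact on $D_Y^\Sigma$.
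\end{pr}

\pf We apply Lemma \ref{bc} to $B$ with the stratification $\Sigma$, and to $A$ with the stratification $\Sigma'$ of \S\ref{trans}. Denote by $\alpha$ and $\beta$ the embeddings of the parts of a variety lying over $A$ and over $B$.

Let $V$ be $Y$ or $\oY$, let $M\in D_V^\Sigma$, and set $M'=\beta^!M[j]$. The complexes $M'$ and $\beta_*M'$ are $\Sigma'$-constructible. By Lemma \ref{bc}(b), $TM=(\beta_*M')_A[i]\simeq\beta_*(M'_A)[i]$. Hence
\[
R\Gamma(V,TM)\simeq R\Gamma(V\cap B,\ \alpha_!\alpha^*M'[i]),\qquad
R\Gamma_c(V,TM)\simeq R\Gamma_c(V\cap A,\ \alpha^*\beta_*M'[i]).
\]
In these formulas $\beta^![j]$ and $\alpha^*[i]$ are $t$-exact by Lemma \ref{bc}(a), $\alpha_!$ is right $t$-exact, and $\beta_*$ is left $t$-exact. Theorem \ref{artin} now gives:
\begin{itemize}
\item[(i)] if $V\cap B$ is affine, then $R\Gamma(V,T(-))$ is right $t$-exact;
\item[(ii)] if $V\cap A$ is affine, then $R\Gamma_c(V,T(-))$ is left $t$-exact.
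\end{itemize}
With $V=Y$, this is one half of each assertion.

For the other halves, we observe that $T$ commutes with $J_*$ and with $J_!$. In fact, $J_*$ always commutes with $R\Gamma_B$, and it commutes with $(-)_A$ by Lemma \ref{bc}(b). Likewise, $J_!$ always commutes with $(-)_A$, and it commutes with $R\Gamma_B$ by the same lemma. Since $\oY$ is compact, we obtain
\[
R\Gamma(Y,TM)\simeq R\Gamma_c(\oY,TJ_*M),\qquad
R\Gamma_c(Y,TM)\simeq R\Gamma(\oY,TJ_!M).
\]
The functor $J_*$ is left $t$-exact and $J_!$ is right $t$-exact. We conclude by (ii) and (i), respectively, with $V=\oY$.
\eop

\subsection{Proofs of Theorems \ref{t1}, \ref{t2} and of the first part of Theorem \ref{t4}}\label{proofs}

Choose $\Sigma$ as in \S\ref{sexact} with $K\in D_Y^\Sigma$, and take the flags transverse to it. In Theorem \ref{t1} let $\mathfrak F'$ be trivial, so that $\delta=F$. In Theorem \ref{t2} let $\mathfrak F$ be trivial, so that $\delta=G$.

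We check the hypotheses of Proposition \ref{exact}. Every cell of an $n$-flag meets $\oY$ in an affine variety. Indeed, the cells of codimension less than $n$ are affine spaces, and the last cell meets $\oY$ in a finite set by transversality. The remaining hypothesis holds for the following reasons.
\begin{itemize}
\item In Theorem \ref{t1}, $Y\cap B=Y$ is affine.
\item In Theorem \ref{t2}, $Y\cap A=Y$ is affine.
\item In Theorem \ref{t4}, $Y\cap A$ and $Y\cap B$ are the preimages of the affine varieties $\oY\cap A$ and $\oY\cap B$ under the affine morphism $J$.
\end{itemize}
Let $L(M)$ stand for $R\Gamma(Y,M)$ or $R\Gamma_c(Y,M)$, according to the case, and set $L=L(K)$. By (\ref{gr}) and Proposition \ref{exact}, the functor $M\mapsto\Gr^a_\delta L(M)[a]$ is $t$-exact on $D_Y^\Sigma$ for every $a$.

The inclusion $P^pK\subseteq K$ splits in each degree, and $\delta$ respects direct sums. Therefore, as $\delta$-filtered complexes,
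\[
P^pL=L(P^pK),\qquad L/P^pL=L(K/P^pK).
\]
The complexes $P^pK$ and $K/P^pK$ are $\Sigma$-constructible, and lie in $\pD^{\le-p}$ and $\pD^{\ge-p+1}$ respectively. So (\ref{hyp}) holds for $(L,P,\delta)$, and Lemma \ref{key} gives $P\sim\Dec(\delta)$. The remaining assertions follow from (\ref{roof}) and (\ref{dec}).
\eop

\begin{rmk}\label{nat}{\rm({\bf Naturality})
The same flags serve for all $K\in D_Y^\Sigma$. A morphism in $D_Y^\Sigma$ is represented by a $P$-filtered map of models, unique up to filtered homotopy (\S\ref{kp}). Such maps and homotopies consist of maps of sheaves, so they respect $\delta$. On sections they therefore respect $\Dec(\delta)$ and $I=P\cap\Dec(\delta)$. For a homotopy, this follows from the inclusion $\delta^{p+l}L^{l-1}\subseteq\Dec(\delta)^pL^{l-1}$. Thus (\ref{roof}) is an isomorphism of functors $D_Y^\Sigma\to DF(Ab)$.
}\end{rmk}

\subsection{Proofs of Theorem \ref{t3} and of the second part of Theorem \ref{t4}}

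By Nagata's theorem, $f$ extends to a map $\oX\to\oY$, where $\oX$ is compact and contains $X$ as an open set. Choose a stratification $\Sigma_X$ of $\oX$ for which $X$ is a union of strata and $C$ is constructible. Choose $\Sigma$ on $\oY$ with $f_*C,f_!C\in D_Y^\Sigma$. Take the flags transverse to both stratifications. In the case of Theorem \ref{t3}, take one of them trivial as in \S\ref{proofs}.

By (\ref{grdec}), $\Dec$ preserves filtered quasi isomorphisms. In view of \S\ref{proofs}, it therefore suffices to prove that, in $DF(Ab)$,
\[
(R\Gamma(Y,f_*C),\delta)\simeq(R\Gamma(X,C),\delta),\qquad
(R\Gamma_c(X,C),\delta)\simeq(R\Gamma_c(Y,f_!C),\delta).
\]
We take $C$ with injective terms.

\medskip\noindent
{\bf Cohomology.} The complex $K=f^0_*C$ is an injective model of $f_*C$, and $G^jK=f^0_*G^jC$. For $U\subseteq\PP$ open and any sheaf $M$ on $X$, we have an inclusion $(f^0_*M)_U\subseteq f^0_*(M_U)$. Hence $F^iK\cap G^jK\subseteq f^0_*(F^iC\cap G^jC)$, and the identity $\Gamma(Y,K)\to\Gamma(X,C)$ is a $\delta$-filtered map. By (\ref{stalk}), it induces on $\Gr^a_\delta$ the direct sum, over $i+j=a$, of the maps
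\[
\Gamma(Y,(f^0_*M)_{A_i})\longrightarrow\Gamma(X,M_{A_i}),\qquad M=\Gamma_{B_j}C .
\]
Each of these is obtained by passing to the quotient from the two inclusions $\Gamma(Y,(f^0_*M)_U)\subseteq\Gamma(X,M_U)$, with $U=\PP\setminus\Lambda_{i-1}$ and $U=\PP\setminus\Lambda_i$. Both inclusions are quasi isomorphisms by Lemma \ref{bc}(b), applied to $\mathfrak F$ and $\Sigma_X'$.

\medskip\noindent
{\bf Compact supports.} Choose a quasi isomorphism $\varphi:f^0_!C\to K$, where $K$ has injective terms. The complex $f^0_!G^jC$ is supported over $\Lambda'_{-j}$, so $\varphi$ maps it into $G^jK$. The map induced on the quotients is $f_!R\Gamma_UC\to R\Gamma_Uf_!C$, with $U=\PP\setminus\Lambda'_{-j}$. This is an isomorphism by Lemma \ref{bc}(b), applied to $\mathfrak F'$ and $\Sigma_X$. Hence $f^0_!G^jC\to G^jK$ is a quasi isomorphism for every $j$.

The functor $f^0_!$ commutes with restriction to $A_i$, and over $A_i$ we have $\delta^a=G^{a-i}$ by (\ref{stalk}). Checking on stalks, we see that $\varphi$ maps $f^0_!\delta^aC$ into $\delta^aK$, and does so quasi isomorphically. Both complexes have $c$-soft terms. Applying $\Gamma_c(Y,-)$ gives the required filtered quasi isomorphism.
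\eop

\end{document}
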